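\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\PT}{\textup{\textsc{PTime}}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PS}{\textup{\textsc{PSpace}}}
\newcommand{\EX}{\textup{\textsc{ExpTime}}}
\newcommand{\NE}{\textup{\textsc{NExpTime}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
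\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.88\textwidth}
\textsc{#1}\\ \textsc{input:} #2\\ \textsc{output:} #3\end{minipage}}\end{center}}

\begin{document}

\title{The exact complexity of linear equations for unordered data vectors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear equations whose coefficients are functions from $k$-element sets of data to $\Z^d$, taken up to renaming of data. Hofman and R\'o\.zycki placed nonnegative-integer solvability between \NP{} and \NE{} and left the gap open. We prove that the problem is \NE-complete for every $k\ge2$, even with $d=1$ and a single generator. We also solve the integer problem in time polynomial in the whole input, whereas earlier algorithms are exponential in $k$. For ordered tuples of data, the integer problem with $k$ in the input is shown to be \PS-hard.
\end{abstract}

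\maketitle

\section{Introduction.}

\para{Diophantine linear equations}
A system of linear equations asks whether a target vector is a combination of given generators. With integer coefficients ($\Z$-solvability) the question is in \PT, and with nonnegative integer coefficients ($\N$-solvability) it is \NP-complete~\cite{Karp,Sch}.

Here the vectors are indexed by the $k$-element subsets of an infinite set $\D$ of data values, and their entries lie in $\Z^d$. Each generator may be used under any renaming of data. For $k=2$ and $d=1$ a vector is a graph with integer weights on its edges, and the question is whether one such graph is a sum of isomorphic copies of others.

\begin{exa}
Let the only generator be a triangle with weights $1,1,-1$, written as
\[
\bg(\alpha;\beta,\gamma)=\{\alpha,\beta\}+\{\alpha,\gamma\}-\{\beta,\gamma\}.
\]
An edge of weight $2$ is a sum of two copies:
$2\{\alpha,\beta\}=\bg(\alpha;\beta,\gamma)+\bg(\beta;\alpha,\gamma)$.
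This sum needs a value $\gamma$ that does not occur in the target. An edge of weight $-2$ is then an integer combination of copies. It is not a nonnegative one, since each copy has total weight $1$. An edge of weight $1$ is not even an integer combination, since all weighted degrees in $\bg$ are even.
\end{exa}

Auxiliary values like $\gamma$ are the source of hardness over $\N$. We will show that a system can force exponentially many of them to be distinct and to form a grid. Over $\Z$, divisibility conditions like the one on degrees decide the problem~\cite{HR}. The difficulty there is their number.

\begin{exa}
Let $V=\{\alpha_1,\dots,\alpha_n\}$ and $k=n-1$, and give the set $V\setminus\{\alpha_t\}$ weight $2^t$. This vector has $n$ nonzero entries. There is one condition for every $X\subsetneq V$, and it concerns the total weight $\sum_{\alpha_t\notin X}2^t$ of the sets that contain $X$. These $2^n-1$ numbers are all different.
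\end{exa}

\subsection{Related work and our contribution.}
For $k=1$, Hofman, Leroux and Totzke~\cite{HLT} proved that $\Z$-solvability is in \PT{} and $\N$-solvability is \NP-complete. Ordered data, again with $k=1$, were treated by Hofman and Lasota~\cite{HL}. The closest work is that of Hofman and R\'o\.zycki~\cite{HR}. For every fixed $k$ they put $\Z$-solvability in \PT, with a running time exponential in $k$, and $\N$-solvability in \NE.\footnote{The second bound is sometimes quoted as \EX, for instance in~\cite{GHL22}. The proof in~\cite{HR} gives \NE, and by Theorem~\ref{thm:N} the stronger bound would imply $\EX=\NE$.} The gap between \NP{} and \NE{} is their first open problem.

Ghosh, Hofman and Lasota~\cite{GHL22} solve arbitrary orbit-finite systems over $\Z$ and other rings. This covers tuples of data, and the algorithm is again exponential in the arity. In~\cite{GHL23} they show that orbit-finite linear programming is decidable and that its integer version is not. The undecidability concerns more general systems and gives no lower bound for our problem. Yang, Boja\'nczyk and Klin~\cite{YBK} obtain solvability criteria over fields for richer data domains. Guttenberg, Kami\'nski and Lasota~\cite{GKL} use state equations to study integer reachability in data VASS. We could consult only an excerpt of that preprint, and we do not rely on it.

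We improve both main theorems of~\cite{HR}.
\begin{itemize}
\item $\N$-solvability is \NE-complete for every $k\ge2$. Hardness holds with one generator and $d=1$, and the upper bound holds with $k$ in the input. We also classify the problem when numbers are written in unary.
\item $\Z$-solvability is in \PT{} with $k$ in the input. For tuples in place of sets this is impossible unless $\PT=\PS$.
\end{itemize}

Several ingredients are borrowed. The algorithm over $\Z$ tests the criterion of~\cite{HR}. It propagates a small generating set layer by layer, as Tzeng~\cite{Tzeng} and Raz and Shpilka~\cite{RS} do over fields, and bounds its size by a pigeonhole argument in the style of Eisenbrand and Shmonin~\cite{ES}. The upper bound over $\N$ follows the reversibility argument of~\cite{HLT,HR}. Tiling a grid obtained by repeated doubling is a standard route to \NE-hardness. What is new in the lower bound is a way to enforce the grid by equations on \emph{unordered} pairs, and a way to merge all generators into one.

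\para{Motivation}
$\N$-solvability is the state equation of Petri nets whose tokens carry data, which is a basic necessary condition for reachability. Our lower bound shows that this test jumps from \NP{} to \NE{} once tokens carry two values. It applies to ordered pairs too, by replacing $\{\alpha,\beta\}$ with $(\alpha,\beta)+(\beta,\alpha)$. The integer relaxation, on the other hand, stays polynomial however large the sets carried by tokens are.

\para{Outline}
Section~\ref{sec:def} states the results. Section~\ref{sec:Z} gives the algorithm over $\Z$, and Section~\ref{sec:upper} the upper bound over $\N$. The lower bound is outlined in Section~\ref{sec:outline} and proved in Sections~\ref{sec:grid}--\ref{sec:itself}. Unary numbers and tuples are treated in Sections~\ref{sec:unary} and~\ref{sec:tuples}, and Section~\ref{sec:concl} lists what remains open.

\section{Linear equations with data.}\label{sec:def}

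Let $\D$ be a countably infinite set, and let $[\D]^k$ be the family of its $k$-element subsets, where $k\ge1$.

\para{Data vectors}
A \emph{data vector} of arity $k$ and dimension $d$ is a function $\bv\colon[\D]^k\to\Z^d$ with finitely many nonzero values. The sets $e$ with $\bv(e)\ne0$ are its \emph{edges}, and their union is its \emph{support} $\supp\bv$. For a permutation $\pi$ of $\D$, the \emph{copy} $\pi\bv$ is defined by $(\pi\bv)(\pi(e))=\bv(e)$. It depends only on the restriction of $\pi$ to $\supp\bv$.

For $\K\in\{\Z,\N\}$, a \emph{$\K$-permutation sum} of a set $\I$ is a finite linear combination, with coefficients in $\K$, of copies of elements of $\I$. We call the elements of $\I$ \emph{generators}.

\problem{$\K$-solvability}
{A finite set $\I$ of data vectors and a data vector $\bv$, of common arity and dimension.}
{Whether $\bv$ is a $\K$-permutation sum of $\I$.}

A data vector is given by the list of its edges and their values. Numbers are in binary unless stated otherwise. Hardness refers to polynomial-time many-one reductions.

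\begin{thm}\label{thm:Z}
$\Z$-solvability is in \PT, with both $k$ and $d$ part of the input.
\end{thm}

\begin{thm}\label{thm:N}
$\N$-solvability is in \NE, with both $k$ and $d$ part of the input. For every fixed $k\ge2$ it is \NE-hard, already when $d=1$ and $|\I|=1$.
\end{thm}

Thus it is \NE-complete to decide, given two graphs with integer edge weights, whether the first is a sum of isomorphic copies of the second. By the nondeterministic time hierarchy theorem, this problem is not in \NP. The next theorem shows that hardness needs large numbers or a large dimension, and that either suffices.

\begin{thm}\label{thm:unary}
Fix $k\ge2$ and let numbers be written in unary.
\begin{enumerate}
\item With $d$ in the input, $\N$-solvability is \NE-complete, even if all entries are in $\{-1,0,1\}$.
\item For every fixed $d\ge1$, $\N$-solvability is \NP-complete.
\end{enumerate}
\end{thm}

The definitions above make sense verbatim for functions $\D^k\to\Z^d$ on ordered tuples. Theorem~\ref{thm:Z} does not carry over to them, unless $\PT=\PS$.

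\begin{thm}\label{thm:tuples}
For data vectors $\D^k\to\Z^d$, with $k$ and $d$ part of the input, $\Z$-solvability is \PS-hard.
\end{thm}

We will often use the following \emph{renaming}. Suppose $\bv$ is a sum of copies, and $F$ is a finite set disjoint from $\supp\bv$. Applying to all summands a suitable permutation that fixes $\supp\bv$ pointwise, we may assume that their supports avoid $F$.

\section{Proof of Theorem~\ref{thm:Z}.}\label{sec:Z}

For a data vector $\bg$ and a finite set $X\subset\D$, put
\[
\Lambda_X(\bg)=\sum_{e\supseteq X}\bg(e)\in\Z^d .
\]
Let $L_j(\bg)$ be the subgroup of $\Z^d$ generated by all $\Lambda_X(\bg)$ with $X\subseteq\supp\bg$ and $|X|=j$. We start from the following criterion, which is valid for every $k$.

\begin{thm}[{\cite[Theorem~3.4]{HR}}, stated for data vectors]\label{thm:local}
A data vector $\bv$ of arity $k$ is a $\Z$-permutation sum of $\I$ if and only if
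$L_j(\bv)\subseteq\sum_{\bg\in\I}L_j(\bg)$ for all $j=0,\dots,k$.
\end{thm}

Membership in a subgroup of $\Z^m$ given by generators is decidable in polynomial time~\cite{KB}. So it is enough to find short lists of generators for the groups $L_j$.

\begin{lem}\label{lem:chain}
Let $u_1,\dots,u_r\in\{0,1\}^m$, and suppose that no $u_t$ belongs to the group generated by $u_1,\dots,u_{t-1}$. Then $r\le4m^2$.
\end{lem}
\begin{proof}
Suppose two different sets of indices give the same subset sum. If $t$ is the largest index in their symmetric difference, then $u_t$ is an integer combination of earlier vectors, which is excluded. So the $2^r$ subset sums are distinct. They lie in $\{0,\dots,r\}^m$, hence $r\le m\log_2(r+1)$. For $r\ge1$ we have $\log_2(r+1)\le2\log_2(1+\sqrt r)\le2\sqrt r$, and the bound follows.
\end{proof}

\begin{lem}\label{lem:gens}
Given a data vector $\bg$ with $m\ge1$ edges, one can compute in polynomial time, for every $j\le k$, at most $4m^2$ vectors that generate $L_j(\bg)$.
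\end{lem}
\begin{proof}
Let $e_1,\dots,e_m$ be the edges and let $\supp\bg=\{\alpha_1,\dots,\alpha_n\}$. For a set $X$, let $\chi(X)\in\{0,1\}^m$ have $1$ in position $t$ exactly when $X\subseteq e_t$. Let $K_{i,j}\subseteq\Z^m$ be the group generated by the vectors $\chi(X)$, where $X$ ranges over the $j$-element subsets of $\{\alpha_1,\dots,\alpha_i\}$. We compute families $F_{i,j}$ of at most $4m^2$ such subsets with the property that $\chi(F_{i,j})$ generates $K_{i,j}$.

Put $F_{i,0}=\{\emptyset\}$, and $F_{0,j}=\emptyset$ for $j\ge1$. Now let $i,j\ge1$, and let $D_i$ be the diagonal matrix with diagonal $\chi(\{\alpha_i\})$. Since $\chi(X\cup\{\alpha_i\})=D_i\chi(X)$, we have
\[
K_{i,j}=K_{i-1,j}+D_iK_{i-1,j-1}.
\]
Therefore $K_{i,j}$ is generated by the images under $\chi$ of the at most $8m^2$ sets in
\[
F_{i-1,j}\cup\{X\cup\{\alpha_i\}\mid X\in F_{i-1,j-1}\}.
\]
Go through these sets one at a time. Keep a set only if its image is outside the group generated by the images of those already kept. The sets kept form $F_{i,j}$. Their images generate $K_{i,j}$, and there are at most $4m^2$ of them by Lemma~\ref{lem:chain}.

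Altogether we make $O(nkm^2)$ membership tests, each on $0/1$ vectors of length $m$. The homomorphism $z\mapsto\sum_tz_t\,\bg(e_t)$ sends $\chi(X)$ to $\Lambda_X(\bg)$. Hence the vectors $\Lambda_X(\bg)$ with $X\in F_{n,j}$ generate $L_j(\bg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We may assume that $\bv$ and all generators are nonzero, so $k$ is at most the input size. Apply Lemma~\ref{lem:gens} to each of them. For every $j\le k$, test whether each computed generator of $L_j(\bv)$ lies in $\sum_{\bg\in\I}L_j(\bg)$. By Theorem~\ref{thm:local}, the answer is positive exactly when all tests succeed.
\end{proof}

\section{Proof of Theorem~\ref{thm:N} (the upper bound).}\label{sec:upper}

The argument is that of~\cite[Section~11]{HR}. We give it in full because we need bounds that are uniform in $k$ and polynomial for fixed $d$. Assume that all generators are nonzero, and write $\Lambda$ for the total weight $\Lambda_\emptyset$. It is additive and takes the same value on all copies of a vector.

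\begin{defi}
A generator $\bg$ is \emph{reversible} if $-\Lambda(\bg)$ is a nonnegative rational combination of the vectors $\Lambda(\bh)$, $\bh\in\I$.
\end{defi}

\begin{lem}\label{lem:rev}
If $\bg$ is reversible, then $-\bg$ is an $\N$-permutation sum of $\I$.
\end{lem}
\begin{proof}
Clearing denominators gives $a_\bh\in\N$ with $a_\bg\ge1$ and $\sum_\bh a_\bh\Lambda(\bh)=0$. Let $S$ be the union of the supports of the generators, and let $\sigma$ range over the permutations of $S$. The vector $\sum_\sigma\sigma\bh$ equals $k!\,(|S|-k)!\,\Lambda(\bh)$ on every $k$-subset of $S$, and it is zero elsewhere. Hence $\sum_\bh a_\bh\sum_\sigma\sigma\bh=0$. One of the summands is $\bg$, and the remaining ones add up to $-\bg$.
\end{proof}

\begin{lem}\label{lem:bound}
Let $W\ge1$ bound the absolute values of the entries of $\Lambda(\bv)$ and of all $\Lambda(\bg)$, $\bg\in\I$. If $\bv$ is a sum of copies of generators, then at most $B=d\cdot d!\cdot W^{d+1}$ summands are copies of nonreversible ones.
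\end{lem}
\begin{proof}
By Farkas' lemma, for each nonreversible $\bg$ there is $y\in\Q^d$ with $y\cdot\Lambda(\bg)>0$ and $y\cdot\Lambda(\bh)\ge0$ for all $\bh\in\I$. Adding and scaling these vectors, we solve the system
\[
y\cdot\Lambda(\bh)\ge1\quad(\bh\text{ nonreversible}),\qquad y\cdot\Lambda(\bh)\ge0\quad(\bh\text{ reversible}).
\]
By Cramer's rule, a minimal face of this polyhedron contains a point $y'/\Delta$, where $\Delta$ is a positive integer and $y'\in\Z^d$ has entries of absolute value at most $d!\,W^d$. The vector $y'$ solves the system as well. So the number of nonreversible summands is at most $y'\cdot\Lambda(\bv)\le B$.
\end{proof}

The algorithm finds the set $\I_{\mathrm{rev}}$ of reversible generators by linear programming. It guesses at most $B$ copies of nonreversible generators and subtracts them from $\bv$. If all generators have supports of size at most $s$, then by renaming these copies can be chosen inside a fixed set of $|\supp\bv|+Bs$ data values. Finally it uses Theorem~\ref{thm:Z} to test whether the difference is a $\Z$-permutation sum of $\I_{\mathrm{rev}}$.

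Acceptance is correct by Lemma~\ref{lem:rev}, and every positive instance is accepted by Lemma~\ref{lem:bound}. The running time is polynomial in $B$ and the input size, and $B$ is at most exponential.

\section{Proof of Theorem~\ref{thm:N} (the outline of the lower bound).}\label{sec:outline}

It is convenient to work first with coordinates of mixed arity. Take a finite set of \emph{places}, each of arity $1$ or $2$. A \emph{token} is an expression $p\{\alpha\}$ or $p\{\alpha,\beta\}$, according to the arity of the place $p$. Here $\alpha\neq\beta$, and $p\{\alpha,\beta\}$ is the same token as $p\{\beta,\alpha\}$. A \emph{marking} is a finite integer combination of tokens. Supports, copies and renaming are as for data vectors.

\problem{Exact sum}
{Markings $\bg_1,\dots,\bg_r,\bv$, and numbers $c_1,\dots,c_r\in\N$, not all zero.}
{Whether $\bv$ is a sum of exactly $c_1$ copies of $\bg_1$, \dots, and $c_r$ copies of $\bg_r$.}

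The same copy may occur several times in the sum. The lower bound is the composition of three lemmas, which are proved in the next three sections.

\begin{lem}\label{lem:exact}
The exact sum problem is \NE-hard.
\end{lem}

\begin{lem}\label{lem:one}
The exact sum problem reduces to its case $r=1$.
\end{lem}

\begin{lem}\label{lem:pack}
For every fixed $k\ge2$, the exact sum problem with $r=1$ reduces to $\N$-solvability with arity $k$, dimension $1$ and one generator.
\end{lem}

The first lemma has to overcome three obstacles. The equations do not impose any order on the summands. Different summands may reuse a value that was meant to be fresh. And a token does not say which of its two values is the first. We deal with the first obstacle by arranging places in levels. For the second, every two cells of the grid are made to meet in a common summand, whose values are necessarily distinct. The third is handled by Lemma~\ref{lem:read}.

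\section{The construction of the grid.}\label{sec:grid}

We reduce from the following \NE-complete tiling problem~\cite{Furer,vEB}. The input consists of $n\ge1$ in unary, a finite set $T$, an element $t_0\in T$, and relations $R_\rightarrow,R_\uparrow\subseteq T\times T$. The question is whether there is $f\colon\{0,\dots,2^n-1\}^2\to T$ such that $f(0,0)=t_0$ and
\[
(f(x,y),f(x+1,y))\in R_\rightarrow,\qquad (f(x,y),f(x,y+1))\in R_\uparrow
\]
whenever both cells exist. We may assume that both relations are nonempty. Put $R_\circ=T\times T$ and $m=2n$.

\para{Levels}
For $0\le i\le m$, let $G_i$ be the grid of width $2^{\min(i,n)}$ and height $2^{\max(i-n,0)}$, with coordinates starting from $0$. It has $2^i$ cells, and we regard different levels as disjoint. For $i<m$, a cell $u=(x,y)\in G_i$ has \emph{children} $u0,u1\in G_{i+1}$, where $ub=(2x+b,y)$ if $i<n$ and $ub=(x,2y+b)$ otherwise. Accordingly, let $q_i$ be the symbol $\rightarrow$ if $i<n$, and $\uparrow$ otherwise.

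An ordered pair $(u,w)$ of distinct cells of $G_i$ has \emph{type} $\rightarrow$ if $w-u=(1,0)$, type $\uparrow$ if $w-u=(0,1)$, and type $\circ$ otherwise. The pair $(u0,u1)$ has type $q_i$, and $(u1,u0)$ has type $\circ$. If $(u,w)$ has type $q$, then $(ub,wb')$ has type
\[
\delta_i(q,b,b')=\begin{cases}
q&\text{if $q=q_i$ and $(b,b')=(1,0)$, or $q\ne q_i$ and $b=b'$},\\
\circ&\text{otherwise.}
\end{cases}
\]
Indeed, let $i<n$ and $w-u=(x,y)\neq(0,0)$. Then $wb'-ub=(2x+b'-b,\,y)$. This equals $(1,0)$ exactly when $(x,y)=(b,b')=(1,0)$, and it equals $(0,1)$ exactly when $(x,y)=(0,1)$ and $b=b'$. The case $i\ge n$ is symmetric.

Let $n_{i,q}$ be the number of pairs of type $q$ in $G_i$. If $G_i$ has width $a$ and height $a'$, then $n_{i,\rightarrow}=(a-1)a'$ and $n_{i,\uparrow}=a(a'-1)$, and the three numbers add up to $2^i(2^i-1)$. So they are computable in polynomial time.

\para{Nodes and tables}
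A \emph{node} is an ordered pair $A=(A^1,A^2)$ of distinct data values. A family $(C_u)_{u\in U}$ of nodes is \emph{disjoint} if its $2|U|$ values are pairwise distinct. A \emph{label} $p$ has its own places: $p_1$ of arity $1$, and $p_2,p_3,p_4$ of arity $2$. For a node $A$ and a value $\beta$ not in $A$, put
\[
\s{node}_p(A)=p_1\{A^1\}+p_2\{A^1,A^2\},\qquad
\s{entry}_p(A,\beta)=\s{node}_p(A)+p_3\{A^1,\beta\}+p_4\{A^2,\beta\}.
\]
A sum of entries is a table that assigns values to nodes. The next lemma says that such a table cannot be misread. The values $\beta_u$ in it may coincide with each other and with values of other nodes.

\begin{lem}\label{lem:read}
Let $(C_u)_{u\in U}$ be a disjoint family, and let each $\beta_u$ be a value not in $C_u$.
\begin{enumerate}
\item If both tokens of $\s{node}_p(A)$ occur in $\sum_u\s{node}_p(C_u)$, then $A=C_u$ for some $u$.
\item If all tokens of $\s{entry}_p(A,\beta)$ occur in $\sum_u\s{entry}_p(C_u,\beta_u)$, then $A=C_u$ and $\beta=\beta_u$ for some $u$.
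\end{enumerate}
\end{lem}
\begin{proof}
(1) The token on $p_1$ gives $A^1=C_u^1$ for some $u$. The only token on $p_2$ that contains $C_u^1$ is $p_2\{C_u^1,C_u^2\}$, so $A^2=C_u^2$.

(2) By (1), $A=C_u$ for some $u$. Suppose $\beta\ne\beta_u$. The token on $p_3$ gives $\{C_u^1,\beta\}=\{C_w^1,\beta_w\}$ for some $w$, and necessarily $w\ne u$. As $C_w^1\ne C_u^1$, we get $\beta=C_w^1$. In the same way, the token on $p_4$ gives $\beta=C_{w'}^2$ for some $w'$. This contradicts disjointness.
\end{proof}

\para{The instance}
Let $i$ range over $0,\dots,m$ and $q$ over the three types. Using a different label each time, we introduce markings $\s{cell}_i(A)$ and $\s{tile}(A)$ of the form $\s{node}_p(A)$, and markings $\s{tab}_i^1(A,\beta)$ and $\s{tab}_i^2(A,\beta)$ of the form $\s{entry}_p(A,\beta)$. We add places $P_{i,q}$ and $\s{ok}_q$ of arity $2$, and abbreviate
\[
\s{pair}_{i,q}(A,B)=P_{i,q}\{A^1,B^2\},\qquad
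\s{link}_i(A,B)=\s{tab}_i^1(A,B^1)+\s{tab}_i^2(A,B^2).
\]
The generators are listed below, with $i<m$. In each of them, all data values among the arguments are pairwise distinct. So the copies of a generator are exactly its instantiations by pairwise distinct values.
\begin{align*}
\s{Split}_i(A,B)={}&-\s{cell}_i(A)+\s{cell}_{i+1}(A)+\s{cell}_{i+1}(B)+2(2^i-1)\,\s{link}_i(A,B)\\
&+\s{pair}_{i+1,q_i}(A,B)+\s{pair}_{i+1,\circ}(B,A),\\
\s{Refine}_{i,q}(A_0,A_1,B_0,B_1)={}&-\s{pair}_{i,q}(A_0,B_0)-\s{link}_i(A_0,A_1)-\s{link}_i(B_0,B_1)\\
&+\textstyle\sum_{b,b'\in\{0,1\}}\s{pair}_{i+1,\delta_i(q,b,b')}(A_b,B_{b'}),\\
\s{Pick}(A,S)={}&-\s{cell}_m(A)-\s{tile}(S)+(2^m-1)\,\s{link}_m(A,S),\\
\s{Check}_q(A,B,\sigma,\tau)={}&-\s{pair}_{m,q}(A,B)-\s{tab}_m^1(A,\sigma)-\s{tab}_m^2(B,\tau)-\s{ok}_q\{\sigma,\tau\},\\
\s{Drop}(S)={}&-\s{tile}(S),\\
\s{Drop}_q(\sigma,\tau)={}&-\s{ok}_q\{\sigma,\tau\}.
\end{align*}
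The prescribed numbers of copies are
\[
\begin{array}{c|c|c|c|c|c}
\s{Split}_i&\s{Refine}_{i,q}&\s{Pick}&\s{Check}_q&\s{Drop}&\s{Drop}_q\\\hline
2^i&n_{i,q}&2^m-1&n_{m,q}&2^m(|T|-1)&4^m|R_q|-n_{m,q}
\end{array}
\]
Fix a disjoint family consisting of a node $O$ and nodes $S_t$ for $t\in T$. Put
\[
\s{init}=\s{cell}_0(O)+2^m\sum_{t\in T}\s{tile}(S_t)+4^m\sum_q\sum_{(t,t')\in R_q}\s{ok}_q\{S_t^1,S_{t'}^2\}.
\]
The target is $\bv=-\s{init}-\s{Pick}(O,S_{t_0})$. The instance is computable in polynomial time.

We count $\s{Pick}(O,S_{t_0})$ as one extra summand. A solution is then a multiset of copies that includes this summand and, together with $\s{init}$, adds up to zero. We call positive terms \emph{produced} and negative terms \emph{consumed}; the terms of $\s{init}$ are produced. In a solution, the produced and the consumed tokens form the same multiset.

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
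\emph{From a tiling to a solution.} Let $f$ be a tiling. Choose a disjoint family $(C_u)_{u\in G_m}$ that avoids the values of all $S_t$ and has $C_{(0,0)}=O$. On lower levels put $C_u=C_{u0}$. Take the following copies:
\begin{itemize}
\item $\s{Split}_i(C_{u0},C_{u1})$ for each $i<m$ and $u\in G_i$;
\item $\s{Refine}_{i,q}(C_{u0},C_{u1},C_{w0},C_{w1})$ for each $i<m$ and each pair $(u,w)$ of type $q$ in $G_i$;
\item $\s{Pick}(C_u,S_{f(u)})$ for each $u\in G_m$, where $u=(0,0)$ gives the extra summand;
\item $\s{Check}_q(C_u,C_w,S^1_{f(u)},S^2_{f(w)})$ for each pair $(u,w)$ of type $q$ in $G_m$.
\end{itemize}
The arguments of each copy are pairwise distinct, as required. For every cell $u$ and every pair $(u,w)$ of type $q$ in $G_i$, the markings $\s{cell}_i(C_u)$ and $\s{pair}_{i,q}(C_u,C_w)$ are produced once and consumed once. A cell of $G_i$ is the first element of $2^i-1$ pairs and the second element of $2^i-1$ pairs, so the tables cancel as well. Since $f$ is a tiling, $\s{init}$ supplies all the $\s{tile}$ and $\s{ok}_q$ tokens that are consumed. What is left of them is removed by exactly the prescribed numbers of copies of $\s{Drop}$ and $\s{Drop}_q$.

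\emph{From a solution to a tiling.} Fix a solution. The main step is the following claim.

\begin{clm}\label{clm:grid}
For every $i\le m$ there is a disjoint family $(C_u)_{u\in G_i}$ with $C_{(0,0)}=O$ and the following properties. The tokens produced on the places of $\s{cell}_i$ add up to $\sum_u\s{cell}_i(C_u)$. For each $q$, the tokens produced on $P_{i,q}$ add up to $\sum\s{pair}_{i,q}(C_u,C_w)$, where the sum is over the pairs $(u,w)$ of type $q$.
\end{clm}

We use induction on $i$. For $i=0$ only $\s{init}$ produces such tokens, and the claim holds. Assume it for some $i<m$.

Only copies of $\s{Split}_i$ consume $\s{cell}_i$. By Lemma~\ref{lem:read}(1), the first argument of each of them is some $C_u$. Counting tokens, there is exactly one such copy for each $u$; call it $\s{Split}_i(C_u,C'_u)$. So the tokens produced on the tables of level $i$ add up to a multiple of $\sum_u\s{link}_i(C_u,C'_u)$.

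Consider a summand $\s{Refine}_{i,q}(A_0,A_1,B_0,B_1)$. Apply Lemma~\ref{lem:read}(2) to $\s{tab}_i^1$ and to $\s{tab}_i^2$. We get $(A_0,A_1)=(C_u,C'_u)$ and $(B_0,B_1)=(C_w,C'_w)$ for some $u\ne w$. The summand consumes $P_{i,q}\{C_u^1,C_w^2\}$. By disjointness, the set $\{C_u^1,C_w^2\}$ determines the ordered pair $(u,w)$, so this pair has type $q$. No other generator consumes tokens on $P_{i,q}$. Hence each pair $(u,w)$ of type $q$ has exactly one summand $\s{Refine}_{i,q}(C_u,C'_u,C_w,C'_w)$, and there are no other copies of $\s{Refine}_{i,q}$.

Put $C_{u0}=C_u$ and $C_{u1}=C'_u$. Any two of these nodes are arguments of a common copy of $\s{Split}_i$ or $\s{Refine}_{i,q}$. So the new family is disjoint. The tokens on $\s{cell}_{i+1}$ and $P_{i+1,q}$ are produced only by the summands just identified, and by the rule for the types of children they are as claimed. This proves Claim~\ref{clm:grid}.

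Now take $i=m$. As above, there is exactly one summand $\s{Pick}(C_u,C'_u)$ for each $u\in G_m$, and no other copy of $\s{Pick}$. Only $\s{init}$ produces $\s{tile}$ tokens, so by Lemma~\ref{lem:read}(1) we have $C'_u=S_{f(u)}$ for some $f(u)\in T$. The summand for $(0,0)$ is the extra one, so $f(0,0)=t_0$.

By Lemma~\ref{lem:read}(2), every copy of $\s{Check}_q$ in the solution has arguments $(C_u,C_w,S^1_{f(u)},S^2_{f(w)})$ for some $u\ne w$. Let $(u,w)$ be a pair of type $q$. The token $\s{pair}_{m,q}(C_u,C_w)$ is produced, so it is consumed by such a copy, with the same $u$ and $w$. That copy also consumes $\s{ok}_q\{S^1_{f(u)},S^2_{f(w)}\}$, which must come from $\s{init}$. Since the family $(S_t)$ is disjoint, $(f(u),f(w))\in R_q$. Thus $f$ is a tiling.
\end{proof}

\section{Merging the generators.}\label{sec:merge}

The single generator will be a disjoint union of all the $\bg_i$, each equipped with a switch. The target will force a component whose switch is off to stay in a fixed position, where its contribution is known in advance.

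\begin{proof}[Proof of Lemma~\ref{lem:one}]
Replacing each $\bg_i$ by a copy, assume that the sets $V_i=\supp\bg_i$ are pairwise disjoint and disjoint from $\supp\bv$. For each $i$, take fresh values $\sigma_i,\sigma'_i,\omega_i$ and a new place $\s{sw}_i$ of arity $1$. For each $\alpha\in V_i$, take a fresh value $\alpha'$ and a new place $\s{tie}_\alpha$ of arity $2$. Put $N=2\sum_ic_i$ and
\begin{gather*}
\bh_i=\bg_i+\s{sw}_i\{\sigma_i\}+\sum_{\alpha\in V_i}\big(\s{tie}_\alpha\{\sigma_i,\alpha\}-\s{tie}_\alpha\{\sigma'_i,\alpha'\}\big),\\
\bh=\sum_i\bh_i,\qquad
\bw=\bv+\sum_i\big((N-c_i)\,\bh_i+c_i\,\s{sw}_i\{\omega_i\}\big).
\end{gather*}
We show that the given instance is positive if and only if $\bw$ is a sum of $N$ copies of $\bh$.

Suppose the given instance is positive. By renaming, the summands avoid $\supp\bh$ and all $\omega_i$. For each summand $\pi\bg_i$ take two copies of $\bh$:
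\begin{itemize}
\item the first moves $\sigma_i$ to $\omega_i$, and each $\alpha\in V_i$ to $\pi(\alpha)$;
\item the second moves $\sigma'_i$ to $\omega_i$, and $\alpha'$ to $\pi(\alpha)$ for each $\alpha\in V_i$.
\end{itemize}
Both leave the rest of $\supp\bh$ in place, so both maps are injective on $\supp\bh$. The tokens $\s{tie}_\alpha\{\omega_i,\pi(\alpha)\}$ cancel, and the two copies add up to
\[
2\bh-\bh_i+\pi\bg_i+\s{sw}_i\{\omega_i\}.
\]
Summing over all summands gives $\bw$.

Conversely, let $\bw=\sum_{t=1}^N\pi_t\bh$, and fix $i$. Look at the place $\s{sw}_i$. The set $J_i=\{t\mid\pi_t(\sigma_i)=\sigma_i\}$ has exactly $N-c_i$ elements, and $\pi_t(\sigma_i)=\omega_i$ for $t\notin J_i$.

Let $\alpha\in V_i$. The token $\s{tie}_\alpha\{\sigma_i,\alpha\}$ has coefficient $N-c_i$ in $\bw$. Its coefficient in $\pi_t\bh$ is at most $1$, and is positive only if $\pi_t$ maps $\{\sigma_i,\alpha\}$ onto itself. As $\omega_i$ is not in this set, that requires $t\in J_i$ and $\pi_t(\alpha)=\alpha$. Since $|J_i|=N-c_i$, we must have $\pi_t(\alpha)=\alpha$ for every $t\in J_i$. Hence $\pi_t\bg_i=\bg_i$ for all $t\in J_i$.

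On the original places, the equation reads $\bv+\sum_i(N-c_i)\bg_i=\sum_i\sum_t\pi_t\bg_i$. Cancelling the terms with $t\in J_i$ leaves $\bv=\sum_i\sum_{t\notin J_i}\pi_t\bg_i$, a sum with exactly $c_i$ copies of each $\bg_i$.
\end{proof}

\section{The proof of Theorem~\ref{thm:N} itself.}\label{sec:itself}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
We are asked whether a marking $\bw$ is a sum of exactly $N\ge1$ copies of a marking $\bh$.

\emph{Uniform arity.} Take a set $Z=\{\zeta_0,\dots,\zeta_k\}$ of fresh values. We use data vectors of arity $k$ with one coordinate for each place and $k+1$ further coordinates $a_0,\dots,a_k$. Define a linear map $\s{pad}$ on markings whose support avoids $Z$. It sends a token $p\,x$ to the vector whose only nonzero entry is $1$, in coordinate $p$ of the edge $x\cup\{\zeta_1,\dots,\zeta_{k-|x|}\}$. This map is injective, and it commutes with permutations that fix $Z$ pointwise.

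Let $\mathbf a$ be the vector that has, for each $j$, the entry $1$ in coordinate $a_j$ of the edge $Z\setminus\{\zeta_j\}$, and no other nonzero entries. Put
\[
\bh'=\s{pad}(\bh)+\mathbf a,\qquad\bw'=\s{pad}(\bw)+N\mathbf a.
\]
Suppose $\bw=\sum_{t=1}^N\pi_t\bh$. By renaming, we may assume that each $\pi_t$ fixes $Z$ pointwise, and then $\bw'=\sum_t\pi_t\bh'$. Conversely, suppose $\bw'=\sum_{t=1}^N\pi_t\bh'$. Coordinate $a_j$ shows that each $\pi_t$ maps $Z\setminus\{\zeta_j\}$ onto itself. This holds for all $j$, so $\pi_t$ fixes $Z$ pointwise. Then $\s{pad}(\bw)=\s{pad}(\sum_t\pi_t\bh)$, and hence $\bw=\sum_t\pi_t\bh$.

\emph{Dimension one.} If $\Lambda(\bw')\ne N\Lambda(\bh')$, the instance is negative, and we output a fixed negative instance. Otherwise we aggregate the coordinates in the classical way. Write $\|\cdot\|$ for the sum of the absolute values of all entries, and let $M=\|\bw'\|+N\|\bh'\|+1$. Number the coordinates $0,1,2,\dots$ and put $\varphi(z)=\sum_pz_pM^p$. If $z\neq0$ and all $|z_p|<M$, then $\varphi(z)\ne0$, because the first nonzero entry of $z$ is not divisible by $M$.

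We output the generator $\bh''=\varphi\circ\bh'$ and the target $\bw''=\varphi\circ\bw'$. They are computable in polynomial time. If $\bw'$ is a sum of $N$ copies of $\bh'$, then applying $\varphi$ shows that $\bw''$ is a sum of copies of $\bh''$.

Conversely, let $\bw''=\sum_{t=1}^{N'}\pi_t\bh''$. The coordinates $a_j$ show that $\Lambda(\bh')\ne0$, so $\Lambda(\bh'')=\varphi(\Lambda(\bh'))\ne0$. Since $N'\Lambda(\bh'')=\Lambda(\bw'')=N\Lambda(\bh'')$, we get $N'=N$. Now $\varphi$ vanishes on every value of $\bw'-\sum_{t=1}^N\pi_t\bh'$, and all entries of this data vector have absolute value below $M$. So the data vector is zero.
\end{proof}

Lemmas~\ref{lem:exact}, \ref{lem:one} and~\ref{lem:pack} give the lower bound. Together with Section~\ref{sec:upper}, this proves Theorem~\ref{thm:N}.\qed

\section{Proof of Theorem~\ref{thm:unary}.}\label{sec:unary}

\para{Part (1)}
Only hardness needs a proof. Take an instance of dimension $1$ with generator $\bh$ and target $\bw$, whose weights have absolute value below $2^{\ell+1}$. Consider the free abelian group with basis $x_0,y_0,\dots,x_\ell,y_\ell$, and the homomorphism $\psi$ to $\Z$ given by $\psi(x_j)=\psi(y_j)=2^j$. Its kernel is generated by the elements
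\[
x_j-y_j\quad(j\le\ell),\qquad x_{j+1}-x_j-y_j\quad(j<\ell),
\]
because modulo these every element is a multiple of $x_0$.

Replace each weight $\pm\sum_j\varepsilon_j2^j$, where $\varepsilon_j\in\{0,1\}$, by $\pm\sum_j\varepsilon_jx_j$. This gives vectors $\tilde\bh$ and $\tilde\bw$. For each of the listed elements $z$, add two generators with a single edge, of value $z$ and $-z$ respectively. All entries are now in $\{-1,0,1\}$.

Applying $\psi$ turns a solution of the new instance into a solution of the old one. Conversely, if $\bw=\sum_t\pi_t\bh$, then all values of $\tilde\bw-\sum_t\pi_t\tilde\bh$ lie in $\ker\psi$. So this difference is a sum of copies of the added generators. Hardness now follows from Theorem~\ref{thm:N}.

\para{Part (2)}
For fixed $d$ and unary numbers, the bound $B$ of Lemma~\ref{lem:bound} is polynomial. So the algorithm of Section~\ref{sec:upper} runs in nondeterministic polynomial time.

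For hardness it suffices to take $d=1$. It is \NP-complete to decide whether the edges of a graph $G$ can be partitioned into triangles~\cite{Holyer}. Take a set $Z$ of $k-2$ fresh values. The target has weight $1$ on $e\cup Z$ for every edge $e$ of $G$, and the generator is obtained in the same way from a triangle. A partition into triangles clearly gives a solution.

Conversely, all weights are nonnegative, so the copies in a solution partition the edges of the target. The three edges of a copy have exactly $k-2$ values in common, and all of them contain $Z$. Removing $Z$ from them therefore leaves a triangle of $G$.\qed

\section{Proof of Theorem~\ref{thm:tuples}.}\label{sec:tuples}

We encode the steps of a machine by two-term relations, in the spirit of Mayr and Meyer~\cite{MM}. The memory is stored in the order of the entries of a tuple.

\para{Programs}
A \emph{program} has $n$ memory bits and a set $Q$ of states, including an initial state $q_0$ and a final state $q_f$. Each state $q\ne q_f$ has a position $i\le n$ and, for each $b\in\{0,1\}$, exactly one instruction $(q,i,b,b',q')$. The instruction says that if bit $i$ equals $b$, then it is set to $b'$ and the state becomes $q'$.

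Deciding whether $q_f$ is reached from $(q_0,0^n)$ is \PS-hard. Indeed, a deterministic machine running in polynomial space becomes a program once its tape is coded in binary and its head position is kept in the state. The first instructions write the input.

\para{Matrix units}
The isomorphism $S_3\cong\mathrm{GL}_2(\F_2)$ extends to a surjective algebra homomorphism $\rho$ from $\F_2[S_3]$ to the $2\times2$ matrices over $\F_2$. Let $c$ be a $3$-cycle. The element $z=c+c^2$ is a central idempotent, $\rho(z)$ is the identity matrix, and $z\F_2[S_3]$ has dimension $4$. So $\rho$ restricts to an isomorphism on $z\F_2[S_3]$. Let $E_{ab}$, for $a,b\in\{0,1\}$, be the preimages of the matrix units under this isomorphism.

Let $\Gamma=S_3^n$ and $R=\F_2[\Gamma]$. Write $E^i_{ab}\in R$ for $E_{ab}$ placed in the $i$-th factor. Elements with different upper indices commute. For $w\in\{0,1\}^n$ put $P_w=\prod_iE^i_{0w_i}$.

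Take new symbols $s_1,\dots,s_n$, and let $s_0=q_0$. Consider the free left $R$-module with basis $u_q$, where $q\in Q'=Q\cup\{s_1,\dots,s_n\}$. Let $M$ be the submodule generated by
\begin{equation}\label{eq:rel}
\begin{aligned}
&E^i_{0b}u_q+E^i_{0b'}u_{q'}&&\text{for each instruction }(q,i,b,b',q'),\\
&u_{s_i}+E^i_{00}u_{s_{i-1}}&&\text{for }i=1,\dots,n,\\
&u_{q_f}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:module}
The program reaches $q_f$ from $(q_0,0^n)$ if and only if $u_{s_n}\in M$.
\end{lem}
\begin{proof}
The second line of~\eqref{eq:rel} gives $u_{s_n}\equiv P_{0^n}u_{q_0}$ modulo $M$. Suppose an instruction at position $i$ leads from $(q,w)$ to $(q',w')$. Multiplying its generator on the left by $\prod_{j\ne i}E^j_{0w_j}$ gives $P_wu_q\equiv P_{w'}u_{q'}$. So if $q_f$ is reached, then $u_{s_n}\equiv P_wu_{q_f}\equiv0$ for some $w$.

Suppose now that $q_f$ is not reached. Let $R$ act through $\rho$ on $(\F_2^2)^{\otimes n}$, whose standard basis we write as $[w]$ for $w\in\{0,1\}^n$. Thus $E^i_{ab}$ sends $[w]$ to $0$ if $w_i\ne b$, and otherwise it sets bit $i$ to $a$. Define an $R$-linear map $\Phi$ from the free module to this space as follows. For $q\in Q$, let $\Phi(u_q)$ be the sum of all $[w]$ such that the run from $(q,w)$ never visits $q_f$. For $i\ge1$, let $\Phi(u_{s_i})=E^i_{00}\Phi(u_{s_{i-1}})$.

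Clearly $\Phi$ vanishes on the last two lines of~\eqref{eq:rel}. Consider an instruction $(q,i,b,b',q')$. Both $E^i_{0b}\Phi(u_q)$ and $E^i_{0b'}\Phi(u_{q'})$ involve only words $w$ with $w_i=0$. The two coefficients of such a word record whether $q_f$ is avoided from two consecutive configurations. They are equal, because the program is deterministic. Hence $\Phi(M)=0$. But $\Phi(u_{s_n})=P_{0^n}\Phi(u_{q_0})=[0^n]\ne0$, so $u_{s_n}\notin M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
Let $k=3n$ and $d=|Q'|$, and assume $\{1,\dots,k\}\subset\D$. The group $\Gamma$ acts on these values, with one factor for each consecutive triple. Identify $\gamma\in\Gamma$ with the tuple $(\gamma(1),\dots,\gamma(k))$. Then elements of $\Z[\Gamma]^{Q'}$ are data vectors, and a data permutation that extends $\gamma$ acts on them as left multiplication by $\gamma$.

Let $\I$ consist of the elements~\eqref{eq:rel}, lifted to coefficients $0$ and $1$, and of the elements $2u_q$ for $q\in Q'$. The target is $u_{s_n}$. Each of these vectors has at most $12$ nonzero entries, so the instance has polynomial size.

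Suppose the restriction of $\pi$ to $\{1,\dots,k\}$ is not in $\Gamma$. Then $\pi$ sends every tuple of $\Gamma$ to a tuple outside $\Gamma$. Restricting a solution to the tuples of $\Gamma$ therefore discards all such copies and leaves the other ones unchanged. So the instance is positive exactly when $u_{s_n}$ lies in the $\Z[\Gamma]$-submodule generated by $\I$. That submodule is the preimage of $M$ under reduction modulo $2$, and Lemma~\ref{lem:module} finishes the proof.
\end{proof}

\section{Conclusions and future work.}\label{sec:concl}

For data vectors $[\D]^k\to\Z^d$, both solvability problems are now classified for every arity. Over $\Z$ the problem is in \PT, uniformly in $k$. Over $\N$ it is \NP-complete for $k=1$ by~\cite{HLT}, and \NE-complete for every $k\ge2$.

Two questions remain. First, our lower bound uses a generator that depends on the input, and we do not know the complexity of $\N$-solvability when $\I$ is fixed and only the target varies. Second, for tuples of unbounded length, $\Z$-solvability lies between \PS{} (Theorem~\ref{thm:tuples}) and \EX~\cite{GHL22}, and its exact complexity is open.

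\begin{thebibliography}{99}

\bibitem{ES} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.} 34(5), 2006.

\bibitem{vEB} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997.

\bibitem{Furer} M.~F\"urer. The computational complexity of the unconstrained limited domino problem (with implications for logical decision problems). In \emph{Logic and Machines}, LNCS 171, 1984.

\bibitem{GHL22} A.~Ghosh, P.~Hofman and S.~Lasota. Solvability of orbit-finite systems of linear equations. In \emph{LICS}, 2022. arXiv:2201.09060.

\bibitem{GHL23} A.~Ghosh, P.~Hofman and S.~Lasota. Orbit-finite linear programming. In \emph{LICS}, 2023. Extended version: arXiv:2302.00802.

\bibitem{GKL} R.~Guttenberg, \L.~Kami\'nski and S.~Lasota. Integer reachability in data VASS. arXiv:2610.23725, 2026.

\bibitem{HL} P.~Hofman and S.~Lasota. Linear equations with ordered data. In \emph{CONCUR}, 2018.

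\bibitem{HLT} P.~Hofman, J.~Leroux and P.~Totzke. Linear combinations of unordered data vectors. In \emph{LICS}, 2017.

\bibitem{HR} P.~Hofman and J.~R\'o\.zycki. Linear equations for unordered data vectors in $[D]^k\to\Z^d$. \emph{Log. Methods Comput. Sci.} 18(4), article 11, 2022.

\bibitem{Holyer} I.~Holyer. The NP-completeness of some edge-partition problems. \emph{SIAM J. Comput.} 10(4), 1981.

\bibitem{KB} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8(4), 1979.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 1972.

\bibitem{MM} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46(3), 1982.

\bibitem{RS} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Comput. Complexity} 14(1), 2005.

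\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Tzeng} W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. \emph{SIAM J. Comput.} 21(2), 1992.

\bibitem{YBK} J.~Yang, M.~Boja\'nczyk and B.~Klin. The finite length property of the Rado graph and friends. arXiv:2605.21681, 2026.

\end{thebibliography}

\end{document}
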